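\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\lexc}{\leq_{\mathrm{exc}}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent{\bf $\bullet$ #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
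\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A Square-Root Error Term]{A Square-Root Error Term for Holomorphic Maps
from $\mathbb C^p$ into Semi-Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 32H30, 32A22, 11G50.}

\begin{abstract}
We determine the exponent of the error term in the Second Main Theorem with
truncation level one for semi-abelian varieties. If $f:\C^p\to A$ is holomorphic
with Zariski-dense image and $D$ is a reduced effective divisor, then on a
suitable equivariant compactification, for every $\eps>0$,
\[
T_f(r,\overline D)\lexc N_f^{[1]}(r,D)+T_f(r,\overline D)^{1/2+\eps}.
\]
The exponent $1/2$ cannot be lowered. For an algebraic torus we obtain the
optimal error term $O(T_f(r,\overline D)^{1/2})$. No assumption is made on the
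growth of $f$.
\end{abstract}
\maketitle

\section{Introduction}

Yamanoi \cite{Y04} proved a Second Main Theorem with truncation level one for
entire curves in abelian varieties. Noguchi--Winkelmann--Yamanoi \cite{NWY2008}
extended it to semi-abelian varieties, and Wang \cite{Wang} recently treated maps
from $\C^p$. We use the notation of \cite{NWbook} and write $\lexc$ for an
inequality valid outside a set of radii of finite Lebesgue measure.
Compactifications are smooth and projective, and $\overline D$ is the closure of
$D$.

\begin{theoremA}[\cite{NWY2008,Wang}]\label{thm:A}
For a reduced effective divisor $D$ on a semi-abelian variety $A$ there is an
equivariant compactification of $A$ such that every holomorphic map
$f:\C^p\to A$ with Zariski-dense image satisfies, for all $\eps>0$,
\[
T_f(r,\overline D)\lexc N_f^{[1]}(r,D)+\eps T_f(r,\overline D).
\]
\end{theoremA}

We replace the error term by the best possible power of the characteristic
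function. The result is new already for $p=1$, and the proof does not use
Theorem~\ref{thm:A}.

\begin{theorem}[Main Theorem]\label{thm:main}
For a reduced effective divisor $D\neq0$ on a semi-abelian variety $A$ there is
an equivariant compactification of $A$ such that every holomorphic map
$f:\C^p\to A$ with Zariski-dense image satisfies, for all $\eps>0$,
\begin{equation}\label{eq:main}
T_f(r,\overline D)\lexc N_f^{[1]}(r,D)+T_f(r,\overline D)^{1/2+\eps}.
\end{equation}
If $A$ is an algebraic torus, then
\begin{equation}\label{eq:torus}
T_f(r,\overline D)\lexc N_f^{[1]}(r,D)+O\bigl(T_f(r,\overline D)^{1/2}\bigr).
\end{equation}
\end{theorem}

To see that this is sharp, take
\[
A=\Gm^2,\qquad D=\{y_1=1\}+\{y_2=1\},\qquad
f(z)=\bigl(e^{2\pi iz_1},e^{2\pi iz_1^2}\bigr).
\]
On any compactification $T_f(r,\overline D)\asymp r^2$. Every hyperplane $z_1=n$,
$n\in\Z$, is a multiple component of $f^*D$, so
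$T_f(r,\overline D)-N_f^{[1]}(r,D)\gg r$. This is the toric form of the curve
$(z,z^2)$ in the square of an elliptic curve, used in \cite{NWY2008} to rule out
a logarithmic error term. It also appears in \cite{Yao}.

The error term comes from intersections with subvarieties of codimension two, for
which we obtain the same bounds. Here $T_f(r)$ is taken with respect to an ample
line bundle.

\begin{theorem}\label{thm:gcd}
Let $f:\C^p\to A$ be holomorphic with Zariski-dense image, and let $Z\subset A$
be a closed subvariety with $\codim_AZ\geq2$. Then
$N(r,f^*Z)\lexc T_f(r)^{1/2+\eps}$ for all $\eps>0$. If $A$ is a torus, then
$N(r,f^*Z)\lexc O(T_f(r)^{1/2})$.
\end{theorem}

The GCD estimates of \cite{Y04,NWY2008,LW,GSW,Wang} have $\eps T_f(r)$ on the
right. The closest earlier result is due to Yao \cite{Yao}, who studies common
zeros of exponential polynomials by point counting and the Ax--Schanuel theorem.
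For a curve $\C\to\Gm^n$ of finite order $d\geq2$, Yao obtains
$N(r,f^*Z)=O(r^{\lfloor d/2\rfloor})$, together with a finer description of
$f^{-1}(Z)$ which also allows $Z$ to depend algebraically on $z$. We claim
nothing new for curves of finite order in tori. Our results cover arbitrary
growth, all semi-abelian varieties and all $p$.

We do not prove \eqref{eq:torus} for general $A$, and this seems to be a hard
Diophantine problem. Let $A$ be abelian and let $f(z)=\exp(zv)$ be Zariski dense,
where $v$ is a period. Then $T_f(r)\asymp r^2$, and each point of $f(\C)\cap Z$
contributes at least $(2+o(1))r$ to $N^{[1]}(r,f^*Z)$. Applied to a divisor
singular along $Z$, \eqref{eq:torus} would show that $f(\C)\cap Z$ is finite
whenever $\codim Z\geq2$. This is an abelian analogue of Shapiro's open
conjecture on exponential sums; see \cite{Yao} for the latter.

The proofs of Theorem~\ref{thm:A} construct auxiliary divisors on jet spaces. We
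use the period lattice instead, following the strategy of Pila--Zannier
\cite{PZ}. If $f=\exp F$ and $f(z)\in Z$, then $F(z)$ differs by a period from a
logarithm of a point of $Z$. The determinant method of Bombieri--Pila and
Pila--Wilkie \cite{BP,PW} places these periods on few algebraic varieties. Ax's
theorem reduces the varieties to curves, and the exponent $1/2$ comes from
counting lattice points on these curves.

There are two difficulties. First, $F$ is an arbitrary entire map, so
o-minimality gives no uniformity as $r\to\infty$. We replace it by a B\'ezout
estimate whose only input is a bound for the zeros of differential polynomials in
$F$ (Section~\ref{sec:tame}). Second, $f(z)$ may be extremely close to the
boundary of $A$. We begin in the compact quotient of $A$ and recover the toric
coordinates one at a time (Section~\ref{sec:count}).

\section{Growth Estimates and Smallness}

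Let $A$ be an extension of an abelian variety $A_0$ by $\Gm^d$, and let
$\Lambda\subset\Lie A$ be the kernel of $\exp$. Write $v_\ab$ for the image of
$v\in\Lie A$ in $\Lie A_0$. The real span of $\Lambda$ is the kernel of $\Re\ell$
for a complex linear map $\ell:\Lie A\to\C^d$, and $v\mapsto(v_\ab,\ell v)$ is an
isomorphism. We normalize characteristic functions of ample bundles to be at
least $3$. For $g=\exp G:\C^p\to A$ one has the standard estimate
(cf.\ \cite[\S3]{NWY2002})
\begin{equation}\label{eq:T}
T_g(r)\asymp1+\int_{S_p(r)}\bigl(|G_\ab|^2+|\Re\ell G|\bigr)\sigma_p,
\end{equation}
where $\sigma_p$ is the invariant probability measure on the sphere. The two
terms come from a flat form on $A_0$ and from the proximity function of the
boundary. The Poisson and Borel--Carath\'eodory inequalities give, for
$0<\delta\leq1$,
\begin{equation}\label{eq:max}
\max_{|z|\leq r}\bigl(|G|+|G_\ab|^2\bigr)\leq C\delta^{-C}T_g(r+\delta r).
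\end{equation}

Fix $f=\exp F:\C^p\to A$ with Zariski-dense image, where $\dim A>0$, and put
$T=T(r)=T_f(r)$. Then $T\gg r$.

\begin{lemma}\label{lem:borel}
Let $u$ be continuous and increasing, with $u(r)\lexc O(T^\kappa)$ for some
$\kappa>0$. Then $u(r+rT^{-\eps})\lexc O(T^\kappa)$ for every $\eps>0$.
\end{lemma}

\begin{proof}
If $F$ is a polynomial map, then $T\asymp r^k$ for some $k$, and monotonicity
gives $u(2r)=O(T^\kappa)$. Otherwise $\log r=o(\log T)$ by \eqref{eq:max}. We may
assume $u\geq3$. Then $rT^{-\eps}\lexc(\log u(r))^{-2}$, and Borel's lemma gives
$u(r+(\log u(r))^{-2})\lexc e\,u(r)$.
\end{proof}

Call a function of $r$ \emph{negligible} if it is $\lexc T^\eps$ for every
$\eps>0$. Call a meromorphic function or a map \emph{small} if its characteristic
function is negligible. The small functions form an algebraically closed subfield
relative to the field of meromorphic functions. Write $M(r,\cdot)$ for the
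maximum modulus. By Lemma~\ref{lem:borel}, an entire function $\phi$ is small if
and only if $\log^+M(r,\phi)$ is negligible, so its derivatives are then small
too. By \eqref{eq:T} and \eqref{eq:max}, the map $\exp G$ is small if and only if
$M(r,G)$ is negligible.

Call a holomorphic map $g=\exp G$ from $\C^p$ to a semi-abelian variety $B$
\emph{large} if $T_g(r)\lexc O(T)$ and its image in no nonzero quotient of $B$ is
small. The coordinates of $G$ are then small, and the image of $g$ in any
quotient is large. The next lemma is a variant of the reduction in
\cite[\S5]{NWY2008} and \cite[\S3]{Wang}.

\begin{lemma}\label{lem:split}
We can write $f=g+f_0$, where $g$ is a large map to a semi-abelian subvariety
$B\subset A$, and $f_0$ is given in a projective embedding of $A$ by a vector
$\theta$ of small entire functions without common zeros.
\end{lemma}

\begin{proof}
Choose $B$ of minimal dimension such that $f\bmod B$ is small. Let $G$ be the
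image of $F$ under a linear projection onto $\Lie B$. Then $M(r,F-G)$ is
negligible, and $g=\exp G$ is large by minimality. In a suitable projective
embedding, $\exp v$ is given by entire functions without common zeros and of size
$e^{O(1+|v|^2)}$ \cite{Serre}. Compose them with $F-G$.
\end{proof}

We shall restrict maps to lines through the origin. Put
$k_0=\C(z_2/z_1,\dots,z_p/z_1)$.

\begin{lemma}\label{lem:minor}
Let $\phi_1,\dots,\phi_s$ be entire and linearly independent over $k_0$. There is
a homogeneous polynomial $P\neq0$ such that, for all $c\in\C^s$ and all
$a\in\C^p$ with $|a|=1$,
\[
\max_{|\zeta|\leq1}\Bigl|\sum_ic_i\phi_i(\zeta a)\Bigr|\geq|P(a)|\max_i|c_i|.
\]
\end{lemma}

\begin{proof}
Let $\phi_{ij}$ be the homogeneous part of degree $j$ of $\phi_i$. The matrix
$(\phi_{ij}/z_1^j)$ has rank $s$ over $k_0$, so $(\phi_{ij})$ has a nonzero minor
of order $s$. Apply Cramer's rule and Cauchy's estimates.
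\end{proof}

\begin{proposition}\label{prop:dense}
Let $g:\C^p\to B$ be large, let $\xi:\C^p\to\mathbb A^N$ be small and
holomorphic, and let $\Xi$ be the Zariski closure of its image. Then $(\xi,g)$ is
Zariski dense in $\Xi\times B$. For almost every line $L$ through the origin,
$(\xi,g)|_L$ is Zariski dense in $\overline{\xi(L)}^{\,\mathrm{Zar}}\times B$.
\end{proposition}

\begin{proof}
The first part is the Bloch--Ochiai jet projection argument; compare
\cite[Proposition~2.3]{Wang}. Let $X$ be the Zariski closure of the image of
$(\xi,g)$. After dividing by $\St_B^0(X)$, we may assume that $\St_B(X)$ is
finite, and must show that $B=0$. Write $j_k$ for the collection of partial
derivatives of order at most $k$. Let $X_k\subset J_k\times B$ be the Zariski
closure of the image of $(j_k(\xi,G),g)$, where $J_k$ is an affine space. The
condition that the germ
\[
\zeta\longmapsto\bigl(\xi(z+\zeta),\,y+\exp(G(z+\zeta)-G(z))\bigr)
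\]
lie in $X$ to order $k$ is a closed algebraic condition on $(j_k(\xi,G)(z),y)$,
and it holds on $X_k$. For $z=0$, the sets of $y$ satisfying it decrease to
$g(0)+\St_B(X)$. Hence for some $k$ the map $X_k\to J_k$ has a nonempty finite
fiber, and is generically finite onto its image. The coordinates of $g$ are then
algebraic over the small functions. So $g$ is small and $B=0$.

For the second part we may include $z_1,\dots,z_p$ in $\xi$. Let $\varphi$ be the
pullback by $g$ of a transcendence basis of $\C(B)$. Fix $d$, and choose a
$k_0$-basis $(m_i)$ among the monomials of degree at most $d$ in $\xi$. The
products $m_i\varphi^\alpha$, $|\alpha|\leq d$, are independent over $k_0$. After
clearing denominators, Lemma~\ref{lem:minor} shows that they are independent over
$\C$ on almost every $L$. On almost every $L$ the $m_i$ also span all monomials
of degree at most $d$ in $\xi$ over $\C$. As $d$ is arbitrary, $\varphi|_L$ is
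algebraically independent over $\C(\xi|_L)$ for almost every $L$.
\end{proof}

We also need the finite truncation theorem of \cite{NWY2002,WangCp} with a
logarithmic error term. We include the argument, which is that of
\cite{NWY2002}.

\begin{lemma}\label{lem:finite}
Let $D$ be an effective divisor whose closure in an equivariant compactification
$\overline A$ contains no $A$-orbit. Then for some $k$,
\[
m_f(r,\overline D)+N_f(r,D)-N_f^{[k]}(r,D)\lexc O(\log T).
\]
\end{lemma}

\begin{proof}
Cover $\overline A$ by finitely many compact sets $K_i$, each inside an affine
open set $U_i$ on which $\overline D$ has an equation $s_i$. Invariant vector
fields extend to $\overline A$, so
$\partial^\alpha(s_i\circ f)=P_{i\alpha}(j_kF,f)$ for $|\alpha|\leq k$, with
$P_{i\alpha}$ regular on $J_k\times U_i$. These functions define a closed set
$W_k\subset J_k\times\overline A$. If $(j_kF(0),y)\in W_k$ for all $k$, then
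$\exp(F(z)-F(0))\cdot y\in\overline D$ for all $z$, so the orbit of $y$ lies in
$\overline D$. Hence for some $k$ the point $j_kF(0)$ is outside the projection
of $W_k$, which is closed. By the Nullstellensatz, some polynomial $P$ on $J_k$
with $P(j_kF(0))\neq0$ lies in every ideal $(P_{i\alpha})_\alpha$. Put
$\phi=P(j_kF)$. Wherever $f\in K_i$,
\[
|\phi|\leq C(1+|j_kF|)^C\sum_{|\alpha|\leq k}|\partial^\alpha(s_i\circ f)|.
\]
Also $\log M(r,j_kF)\lexc O(\log T)$. Dividing by $s_i\circ f$ and using the
logarithmic derivative lemma \cite{Vitter}, we obtain the bound for
$m_f(r,\overline D)$. Along a component of $f^*D$ of multiplicity $n>k$, the
function $\phi$ vanishes to order at least $n-k$. Thus
$N_f-N_f^{[k]}\leq T(r,\phi)+O(1)$.
\end{proof}

\section{Zero Estimates on Tame Discs}\label{sec:tame}

Let $\Delta$ be the unit disc, and let $\nu\geq2$ and $R\geq3$. A holomorphic map
$\psi$ from $\Delta$ to an affine space is \emph{$(m,\nu)$-tame} if every
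polynomial of degree at most $m$ in $z,\psi,\psi',\dots,\psi^{(m)}$ either
vanishes identically or has at most $\nu$ zeros in $\Delta$.

From here to the end of the proof of Proposition~\ref{prop:local}, a quantity is
\emph{bounded} if it has a bound independent of $\psi,\nu,R$ and of the
coefficients of the polynomials involved. The bound may depend on degrees, on the
fixed varieties and compact sets, and on $\eps$. Implied constants are bounded. A
quantity is \emph{moderate} if it is at most $(\nu+\log R)^C$ with $C$ bounded.
The letter $\cN$ denotes a moderate number, which may increase from one
occurrence to the next. Every statement is asserted for $(m,\nu)$-tame $\psi$,
with $m$ bounded and sufficiently large. This is legitimate because tameness is
only applied to polynomials of bounded degree and order.

We use two facts about a $q$-valent holomorphic function $\phi=\sum a_j\zeta^j$
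on $\Delta$ \cite[Chapters~2 and~5]{Hayman}. Cartwright's theorem states that
\begin{equation}\label{eq:cartwright}
\max_{|\zeta|\leq3/4}|\phi|\leq C(q)\max_{j\leq q}|a_j|.
\end{equation}
If $\phi$ has no zeros, then
\begin{equation}\label{eq:hayman}
|\phi'(0)/\phi(0)|\leq4q.
\end{equation}
The next lemma is a version of the Weierstrass polydiscs of Binyamini--Novikov
\cite{BN17}.

\begin{lemma}\label{lem:pieces}
Fix a bounded domain $\Omega\subset\C^s$ and a compact set $K\subset\Omega$. Let
$X\subset\Omega$ be analytic of pure dimension $k$, with moderate volume on
compact sets. Then $K$ meets at most $\cN$ components of $X$, and $X\cap K$ is
covered by $\cN\delta^{-2k}$ balls of radius $\delta$ for every $\delta<1$.
Moreover, there are at most $\cN$ pairs $(X',t)$, called \emph{pieces}, such
that:
\begin{enumerate}
\item $X'$ is open in $X$ and lies in a fixed compact subset of $\Omega$;
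\item $t:\C^s\to\C^k$ is an affine map of moderate norm, which maps $X'$ properly
onto the unit ball with degree at most $\cN$;
\item the sets $X'\cap\{|t|<1/4\}$ cover $X\cap K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims follow from Lelong's lower bound for the volume of an
analytic set in a ball centered on it. For the pieces we may assume $0<k<s$. Fix
a small $r_0>0$. At a point of $X\cap K$, choose random unitary coordinates
$(t,t')\in\C^k\times\C^{s-k}$ and a random $\rho\in[r_0,2r_0]$. The sphere
$\{t=0,\ |t'|=\rho\}$ passes within $2\delta$ of a given point with probability
$O(\delta^{2k+1})$. By the covering bound, it passes within $\delta$ of $X$ with
probability at most $\cN\delta$. So for some $\delta$ with $1/\delta$ moderate,
one such sphere has distance greater than $\delta$ from $X$. Then
$X'=X\cap\{|t|<\delta,\ |t'|<\rho\}$ is proper, hence finite, over
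$\{|t|<\delta\}$. Comparing volumes shows that the degree is moderate. Replace
$t$ by $t/\delta$, and let the center run over a $\delta/8$-net of $X\cap K$.
\end{proof}

Let $A'$ be a semi-abelian variety. Fix an affine neighborhood $U$ of $0$ with an
\'etale map $v:U\to\C^{\dim A'}$, and generators $\eta$ of $\C[U]$. Fix a ball
$\mathbb B\subset\Lie A'$ about $0$ so small that $v\circ\exp$ is defined and
injective near its closure. Put
\[
\Omega=\Delta\times\mathbb B\times\Delta^l,\qquad\text{with coordinates }(z,w,x).
\]
An \emph{admissible function} is a polynomial of bounded degree in $z$, $w$, $x$,
$\eta(\exp w)$ and the derivatives $\psi^{(j)}(z)$ of bounded order $j\geq0$. Its
partial derivatives are admissible. An \emph{admissible set} is the common zero
set in $\Omega$ of admissible functions.

The following proof removes transcendental equations one at a time, as in
Khovanskii's theory \cite{Kho}. The role of Rolle's theorem is played by
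Voorhoeve's complex analogue \cite{Voo}.

\begin{proposition}\label{prop:bezout}
In a fixed compact subset of $\Omega$, an admissible set has at most $\nu^{O(1)}$
isolated points, and the union of its $k$-dimensional components has volume at
most $\nu^{O(1)}$.
\end{proposition}

\begin{proof}
The number $R$ plays no part here, so we take $R=3$. The volume is the sum of the
volumes of the projections to the coordinate $k$-planes, counted with
multiplicity. Over almost every point of such a plane, the relevant points are
isolated solutions of an admissible system. It therefore suffices to prove the
first claim.

Introduce a new variable $u\in\mathbb B$, and regard
$\Omega'=\Omega\times\mathbb B$ as a domain in $\C^s$ with coordinates
$z,w,x,v(\exp u)$. Define \emph{algebraic} functions like admissible ones, with
$\eta(\exp u)$ in place of $\eta(\exp w)$. In these coordinates the partial
derivatives of algebraic functions, and those of the $u_i$, are algebraic. We
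prove by induction on $j$ that a system of algebraic equations, together with
\[
u_i-w_i=a_i\qquad(1\leq i\leq j),
\]
has at most $\cN$ isolated solutions in any fixed compact subset of $\Omega'$.
The case $j=\dim A'$, $a_i=0$ is what we need.

Let $j=0$. The system is the pullback of a fixed family of subschemes of
$\Lie A'\times\C^l\times U$ by its coefficient vector $b(z)$. Stratify the space
of coefficients so that the family is flat over each stratum. By tameness, $b(z)$
lies in a single stratum for all but $O(\nu)$ values of $z$. Flat maps are open,
so isolated solutions occur only over these exceptional values. There are
boundedly many over each.

Let $j\geq1$. Replace the algebraic equations by $s-j$ general linear
combinations. The finitely many solutions under consideration remain isolated,
and they persist when the constant terms are slightly changed. By Sard's theorem
we may thus assume that the $s-1$ equations other than
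\[
\gamma:=u_j-w_j-a_j=0
\]
have independent differentials along their zero set $\Gamma$. Their Jacobian
minors give a nowhere zero vector field $\partial$ on the curve $\Gamma$, with
algebraic coefficients. By induction, every algebraic function has at most $\cN$
isolated zeros on $\Gamma$ in a compact set. In particular $\Gamma$ has moderate
area on compact sets.

Take a piece $(\Gamma',t)$ and discard the components on which $\gamma$ is
constant. The algebraic function $\partial\gamma\cdot\partial t$ has at most
$\cN$ zeros on $\Gamma'$. Choose a circle $|t|=\rho\in(1/4,1/2)$ at distance at
least $1/\cN$ from their images, and over which $\gamma\neq0$. On each sheet over
a disc of radius $1/\cN$ centered on this circle,
$d\gamma/dt=\partial\gamma/\partial t$ has no zeros. It is constant or
$\cN$-valent, since $\partial\gamma-c\,\partial t$ is algebraic for every $c$. By
\eqref{eq:hayman} its logarithmic derivative is moderate over the circle.

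We can therefore cut the preimage of the circle into $\cN$ arcs, on each of which
the argument of $t\,d\gamma/dt$ varies by less than $\pi/2$. On such an arc
$\Re(c\gamma)$ is strictly monotone for some constant $c$, so the argument of
$\gamma$ changes by at most $2\pi$. By the argument principle, $\gamma$ has at
most $\cN$ zeros over $|t|<\rho$. Summing over the pieces completes the
induction.
\end{proof}

A finite set $S\subset\Omega$ has \emph{rank at most $k$} if it lies in an
admissible set of local dimension at most $k$ at every point of $S$. Let $\|P\|$
be the largest modulus of a coefficient of a polynomial $P$. For $Q\geq1$, a set
$Y\subset\overline\Delta^k$ is \emph{$Q$-thin} if there are a moderate
$\beta\geq1$ and a polynomial $P$ with
\[
\deg P\leq\beta,\qquad\|P\|=1,\qquad|P|\leq e^{-Q\beta}\ \text{on }Y.
\]
Since $|\nabla P|\leq e^{O(\beta)}$ on $\overline\Delta^k$, there is a bounded
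$C$ such that
\begin{equation}\label{eq:near}
\text{the $e^{-CQ\beta}$-neighborhood of a $(Q+1)$-thin set is $Q$-thin.}
\end{equation}

\begin{proposition}\label{prop:thin}
Let $Q\geq1$ be moderate, let $S$ be a finite subset of a fixed compact subset of
$\Omega$, and let $\phi:\Omega\to\Delta^k$ consist of $k$ of the coordinates
$z,x_1,\dots,x_l$.
\begin{enumerate}
\item If $k\geq1$ and $S$ is a union of $\cN$ sets of rank at most $k-1$, then
$\phi(S)$ is $Q$-thin.
\item Let $S$ have rank at most $k$, and let $c_i$ be boundedly many admissible
functions. Then $S=S_1\cup S_2$, where $\phi(S_2)$ is $Q$-thin and the finite
values of the $\log|c_i|$ on $S_1$ lie in $\cN$ intervals of length one.
\end{enumerate}
The bounds do not depend on the cardinality of $S$.
\end{proposition}

\begin{proof}
Put $s=\dim\Omega$. For a set of rank at most $j$, take $s-j$ general linear
combinations of the defining equations. They give a map to $\C^{s-j}$ which is
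open near each point of the set. By Sard's theorem, an arbitrarily small
displacement puts the set on a regular fiber $X$ of this map. Our bounds will not
depend on the displacement, so by \eqref{eq:near} we may assume that it has been
made. Proposition~\ref{prop:bezout} and Lemma~\ref{lem:pieces} apply to $X$.

(i) On each of the $\cN$ pieces, $\phi_i$ satisfies a monic equation of degree at
most $\cN$. Its coefficients are holomorphic on the unit ball of $\C^{k-1}$ and
bounded by $2^{\cN}$. If $P$ has degree less than $\beta$ in each variable,
division gives
\[
P(\phi)=\sum_{\alpha_i<\cN}b_\alpha(t)\phi^\alpha,\qquad
|b_\alpha|\leq e^{\cN\beta}\|P\|,
\]
with $b_\alpha$ holomorphic and linear in $P$. Require all $b_\alpha$, on all
pieces, to vanish at $0$ to order $\kappa\beta$. These are at most
$\cN(\kappa\beta)^{k-1}$ linear conditions on $\beta^k$ unknowns. For a
sufficiently large moderate integer $\kappa$, independent of $\beta$, Schwarz's
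lemma then gives $|P(\phi)|\leq e^{-Qk\beta}\|P\|$ on $S$. A nonzero solution
exists as soon as $\beta>\cN\kappa^{k-1}$.

(ii) For $k=0$ the set $S$ has moderate cardinality, and we take $S_1=S$. Let
$k\geq1$. Fix $c=c_i$ and a piece $(X',t)$, and discard the components on which
$c\equiv0$. Let $J$ be the Jacobian determinant of $t$ and the equations of $X$.
Put $\Sigma=X'\cap\{cJ=0\}$. This set is empty or of pure dimension $k-1$, and it
has moderate volume. Its finite subsets have rank at most $k-1$.

Let $S_2$ consist of the points within $e^{-Q'}$ of one of the sets $\Sigma$. By
(i) and \eqref{eq:near}, $\phi(S_2)$ is $Q$-thin for a suitable moderate $Q'$.
Note that the degree in (i) does not depend on $Q'$.

Since $t(\Sigma)$ is covered by $\cN\delta^{2-2k}$ balls of radius $\delta$,
there is $t_0$ with $|t_0|<1/4$ at distance at least $1/\cN$ from $t(\Sigma)$.
Let $\bp\in X'\cap(S\setminus S_2)$ with $|t(\bp)|<1/4$, and let $L$ be a complex
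line through $t_0$ and $t(\bp)$. By Proposition~\ref{prop:bezout}, the discrete
set $L\cap t(\Sigma)$ has at most $\cN$ points $t_1,t_2,\dots$. By the same
proposition, $c$ is constant or $\cN$-valent on each sheet over a disc in $L$.

Consider the preimage of the disc of radius $\delta$ about $t(\bp)$ in $L$. Its
connected component through $\bp$ has diameter at most $\cN\delta^{1/\cN}$. This
follows from the H\"older continuity of the roots of the monic equations
satisfied by the coordinates. For a suitable $\delta$ with $\log(1/\delta)$
moderate, this component misses $\Sigma$ and is therefore a single sheet. By
\eqref{eq:hayman}, $\log|c|$ varies by at most $\cN$ on it over the disc of
radius $\delta/2$.

Choose a point of this smaller disc such that the segment joining it to $t_0$ has
distance at least $\delta/\cN$ from all $t_j$, $j\geq1$. This is possible because
$|t_j-t_0|\geq1/\cN$. Along the lifted segment, \eqref{eq:hayman} gives
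\[
|d\log c|\leq\cN\Bigl(1+\sum_{j\geq1}\frac1{|t-t_j|}\Bigr)|dt|,
\]
whose integral is moderate. Thus $\log|c(\bp)|$ is within $\cN$ of one of the at
most $\cN$ values of $\log|c|$ over $t_0$.
\end{proof}

\section{The Lattice Point Count}\label{sec:count}

We first apply the determinant method to integer points near a semialgebraic set.
Compare Habegger's counting theorem for points near definable sets \cite{Hab}.

\begin{lemma}\label{lem:det}
For $k\geq1$ and $\eps>0$ there are $d$ and $M$, depending only on $k$ and
$\eps$, with the following property. If $R$ is an integer and
$Y\subset R^{-1}\Z^k\cap[-1,1]^k$ is $(M\log R)$-thin, then $Y$ lies on
$\cN R^\eps$ hypersurfaces of degree at most $d$.
\end{lemma}

\begin{proof}
We may assume that $R$ is large. Put $n=\binom{d+k}k$ and $\rho=R^{-dn-1}$, and
let $P,\beta$ be as in the definition of thinness. On a real cube of side $\rho$
in $[-1,1]^k$, the Remez inequality gives $\max|P|\geq(\rho/C)^{k\beta}$. Hence
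for $M$ large in terms of $d$ and $k$, every point of $Y$ is within $O(\rho)$ of
\[
X=\{x\in[-1,1]^k:\ |P(x)|^2=R^{-2M\beta}\}.
\]
If $k=1$, then $X$ has at most $2\beta$ points and we are done.

Let $k\geq2$. We use the Yomdin--Gromov lemma with polynomial dependence on the
degree \cite[Theorem~1]{BN19}. For fixed $b$, it covers $X$ by $O(\beta^{O(1)})$
maps from $(0,1)^{k-1}$ of bounded $C^b$-norm. Cut each domain into cubes of side
$R^{-\eps/k}$. Let $b$ be the sum of the degrees of the first $n$ monomials in
$k-1$ variables, ordered by degree. Take $n$ points of $Y$ within $O(\rho)$ of
the image of one cube, and evaluate the $n$ monomials of degree at most $d$ at
them. By Taylor's formula the determinant is $O(R^{-\eps b/k}+\rho)$. It is also
an integer multiple of $R^{-dn}$. Since $b/(dn)\gg d^{1/(k-1)}$, it vanishes if
$d$ is large. Thus the points attached to one cube lie on one hypersurface of
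degree at most $d$.
\end{proof}

A \emph{special line} in $\Lie A$ is a translate of the Lie algebra of a
one-dimensional algebraic subgroup. If $A$ is a torus, a \emph{rational parabola}
is a plane parabola in $\Lie A=\Lambda\otimes\C$ which is defined over
$\mathbb Q$ with respect to $\Lambda$.

\begin{lemma}\label{lem:curve}
Let $\cC\subset\Lie A$ be an irreducible algebraic curve of bounded degree which
is not a special line. Then
\[
\#\{\lambda\in\cC\cap\Lambda:\ |\lambda|+|\lambda_\ab|^2\leq R\}=O(R^{1/2+\eps}).
\]
If $A$ is a torus and $\cC$ is not a rational parabola, the bound is
$O(R^{1/3+\eps})$.
\end{lemma}

\begin{proof}
Suppose that $\cC$ is a line. The periods parallel to it form a group of rank at
most one, since rank two would give an elliptic curve in $A$. A nonzero generator
$\lambda$ has $\lambda_\ab\neq0$, since otherwise the line would be parallel to a
subtorus. The count is therefore $O(R^{1/2})$, and at most one for a torus.

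Suppose that $\cC$ is not a line. Embed $\Lambda\otimes\C$ in
$\Lie A\otimes_{\mathbb R}\C=\Lie A\oplus\overline{\Lie A}$, where the bar
denotes complex conjugation. Our points are integer points of
$X=(\cC\times\overline\cC)\cap(\Lambda\otimes\C)$, which has bounded degree and
contains no line. By Pila \cite{Pila}, an irreducible curve of degree $d$ has
$O(R^{1/d+\eps})$ integer points in a box of side $R$, uniformly in the curve.
This settles the case $\dim X\leq1$.

Otherwise $X=\cC\times\overline\cC$ is an irreducible surface of degree at least
four, and $\ell$ is constant on $\cC$. Our points then lie in a box of side
$O(R^{1/2})$. If $X$ is not defined over $\mathbb Q$, intersect it with a
conjugate and use Pila's bound. If it is, use Vermeulen's theorem
\cite[Theorem~1.2]{Ver}: an irreducible affine surface over $\mathbb Q$ of degree
at least four which is not a cylinder over a curve has $O(R_1^{1+\eps})$ integer
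points in a box of side $R_1$. The constant depends only on the degree, the
ambient dimension and $\eps$.

For the last assertion only conics remain. A conic with five of our points is
defined over $\mathbb Q$ by equations of height $R^{O(1)}$. If it is not a
parabola, project it isomorphically to a coordinate plane and complete squares.
This gives an equation $ax^2+by^2=c$, where $a,b,c$ are nonzero integers and all
five quantities are $R^{O(1)}$. It has $O(R^\eps)$ integer solutions
\cite[Lemma~3.5]{VW}.
\end{proof}

Let $Z\subset\mathbb A^N\times A$ be Zariski closed, with fibers $Z_\xi\subset A$.
By a \emph{coset} we mean a translate of a connected algebraic subgroup. Let
$Z^\circ$ be the set of $(\xi,y)\in Z$ such that $y$ lies on no coset of positive
dimension contained in $Z_\xi$. The following finiteness is well known.

\begin{lemma}\label{lem:cosets}
The maximal cosets in the fibers $Z_\xi$ are translates of finitely many
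subgroups. In particular, $Z^\circ$ is Zariski open in $Z$.
\end{lemma}

\begin{proof}
Let $y+H$ be maximal in $Z_\xi$, and let $Y$ be a component of
$\bigcap_{h\in H}(Z_\xi-h)$ through $y$. Then $H$ is the identity component of
$\St(Y)=\bigcap_{y'\in Y}(Y-y')$. In a projective embedding, the translates of
the members of an algebraic family are cut out by forms of bounded degree. By
B\'ezout's theorem, $Y$ and then $H$ have bounded degree. The connected subgroups
of bounded degree form a constructible subset of a Chow variety. This subset is
countable, hence finite. Finally, the condition $y+H\subset Z_\xi$ is closed for
each $H$.
\end{proof}

We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] Let a constructible family of subsets of an irreducible affine
variety be described by the vanishing or nonvanishing of finitely many regular
functions. Then every point of a nondense member is a zero of one of these
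functions which, for that member, does not vanish identically.
\end{itemize}
Indeed, any other point satisfies the same conditions as a general point.

\begin{lemma}\label{lem:trop}
Let $H$ be a torus, and let $Y_b\subset H$ be defined by a fixed number of
Laurent polynomials with fixed supports and coefficient vector $b$. There are
finitely many triples $(\chi,P,P')$, consisting of a character and two
polynomials in $b$, with the following property. If $h\in Y_b$ and
$\codim Y_b\geq j$, where $j\in\{1,2\}$, then $j$ of the triples have independent
characters and satisfy
\[
P(b)P'(b)\neq0,\qquad|\chi(h)|\asymp|P(b)/P'(b)|.
\]
\end{lemma}

\begin{proof}
If a nonzero Laurent polynomial vanishes at $h$, its two largest terms at $h$
have comparable moduli. This gives a first triple, with character $\chi_1$. If
$j=2$, choose a coordinate subgroup $H_1\simeq\Gm$ on which $\chi_1$ is
nontrivial. The image of $Y_b$ in $H/H_1$ is not dense. By $(*)$, the image of
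$h$ is a zero of a nonzero Laurent polynomial on $H/H_1$, taken from a finite
list with coefficients polynomial in $b$. This gives the second triple.
\end{proof}

The next proposition is the main step. Its constants depend on $A$, $Z$ and
$\eps$.

\begin{proposition}\label{prop:local}
Let $\psi=(\xi,F):\Delta\to\mathbb A^N\times\Lie A$ be $(m,\nu)$-tame. Put
$f=\exp F$, and let $\Xi$ be the Zariski closure of $\xi(\Delta)$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $(\xi,f)$ is Zariski dense in $\Xi\times A$;
\item the general fiber of $Z$ over $\Xi$ has codimension at least two in $A$;
\item $|F|+|F_\ab|^2\leq R$ on $\Delta$.
\end{enumerate}
Then
\[
\#\{|z|\leq1/2:\ (\xi(z),f(z))\in Z^\circ\}\leq\cN R^{1/2+\eps}.
\]
If $A$ is a torus, the bound is $\cN R^{1/3+\eps}$, unless there is a nonconstant
holomorphic germ $\lambda(z)$ with values in a rational parabola such that
\begin{equation}\label{eq:germ}
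\bigl(\xi(z),f(z)-\exp\lambda(z)\bigr)\in Z^\circ.
\end{equation}
\end{proposition}

\begin{proof}
We split the points into classes and decrease the dimensions attached to a class.

\step{Reduction.}
For a subtorus $H\subset A$, use the notation of Section~\ref{sec:tame} with
$A'=A/H$. Choose $U$ so that $A\to A'$ has an algebraic section $\varsigma$ over
$U$. Let $l$ be the rank of the period lattice of $A'$, and let
$\iota:\C^l\to\Lie A'$ be the linear map given by a basis of that lattice. Since
$A$ has a finite affine cover, for every $a\in A$ the condition
\begin{equation}\label{eq:fiber}
a+\varsigma(\exp w)+h\in Z_{\xi(z)}\qquad(h\in H)
\end{equation}
is expressed by boundedly many Laurent polynomials in $h$, with fixed supports
and admissible coefficients.

We may assume that $R$ is large. By (b) and tameness, after removing $\cN$ points
we have $\codim Z_{\xi(z)}\geq2$ at all points to be counted. On a disc of radius
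$R^{-2}$ about such a point $z_0$, the vector $w=F(z)-F(z_0)$ lies in
$\frac12\mathbb B$. By (a), (b) and Proposition~\ref{prop:bezout} with $H=0$, the
disc contains at most $\cN$ of our points. We may thus assume that they are
$R^{-2}$-separated.

Let $V\subset\C^l$ be irreducible of bounded degree. A \emph{class of type
$(H,V)$} is a set $S$ of our points such that, for some $|z_0|\leq1/2$ and all
$z\in S$,
\begin{equation}\label{eq:class}
F(z)-F(z_0)\equiv w+\iota\mu\pmod{\Lie H}
\end{equation}
with $w=w(z)\in\frac12\mathbb B$ and $\mu=\mu(z)\in V\cap\Z^l$. Put $x=\mu/R'$,
where $R'\asymp R$ is an integer so large that $|x_i|\leq1/2$. Let
$\cB\subset\Omega$ be the admissible set defined by \eqref{eq:class} and
$\mu\in V$. It is isomorphic to an open subset of $\Delta\times V$, and we regard
$S$ as a subset of it. Put $k=\dim V$ and $a=f(z_0)$, and write
$f(z)=a+\varsigma(\exp w)+h(z)$ with $h(z)\in H$.

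Initially $H$ is the maximal torus and $V=\C^l$. Since $A/H$ is compact,
boundedly many classes contain all our points. Call a subset of a class
\emph{reducible} if it is a union of $\cN R^\eps$ classes for which
$(\dim H,\dim V)$ is lexicographically smaller. We show that each class consists
of a reducible set and at most $\cN R^{1/2+\eps}$ further points. The process has
a bounded number of stages, and only finitely many $H$ occur. This proves the
proposition after renaming $\eps$.

Points on a proper intersection of $V$ with a hypersurface of bounded degree form
a reducible set. We may therefore assume that every polynomial of degree at most
$\deg V$ vanishing on $\mu(S)$ vanishes on $V$. By Cramer's rule, the space of
these polynomials has a basis with integer coefficients of size $R^{O(1)}$.
General projections of $V$ onto hypersurfaces show that its Jacobian matrix has
generic rank $l-k$ on $V$. Choose $l-k$ basis elements and a Jacobian minor $J$
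not identically zero on $V$. We may assume that $J\neq0$ on $S$, so that
$|J(\mu)|\geq1$ there.

Let $t$ consist of the $k$ coordinates $x_i$ complementary to the minor. They are
algebraically independent on $V$. By the implicit function theorem, near each
point of $S$ the set $\cB\cap\{z=\text{const}\}$ is a graph over a $t$-ball of
radius $R^{-O(1)}$. On this graph $J\neq0$, and it lies in a fixed compact subset
of $\Omega$.

Put $Q=M\log R'$, with $M$ from Lemma~\ref{lem:det} (and $M=1$ if $k=0$). A
subset $S'\subset S$ is reducible in either of the following cases.
\begin{enumerate}[label=(R\arabic*)]
\item The set $t(S')$ is $Q$-thin.
\item For a nontrivial character $\chi$ of $H$ from a fixed finite list, the
values of $\log|\chi(h(z))|$ on $S'$ lie in $\cN$ intervals of length one.
\end{enumerate}
Case (R1) is Lemma~\ref{lem:det}; for $k=0$ a thin set is empty. In case (R2),
put $H'=(\ker\chi)^0$. For each interval, $f(z)\bmod H'$ lies in a translate of a
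fixed compact set. So the corresponding points form boundedly many classes with
subtorus $H'$, in which $V$ is the whole space.

\step{Recovering a toric coordinate.}
Suppose that $H\neq0$. At a point of $S$, let $Y\subset H$ be the set defined by
\eqref{eq:fiber}. It contains $h(z)$, and $Y\neq H$ by the definition of
$Z^\circ$. By Lemma~\ref{lem:trop}, after splitting $S$ into boundedly many
parts, we have a fixed relation
\begin{equation}\label{eq:trop}
\log|\chi_i(h(z))|=\log|c_{2i-1}|-\log|c_{2i}|+O(1)
\end{equation}
for $i=1$. If $\codim Y\geq2$, we have one for $i=2$ as well, with $\chi_1,\chi_2$
independent. The $c_j$ are admissible and do not vanish on $S$.

Suppose first that $\codim Y=1$ on $S$. Since $\codim Z_{\xi(z)}\geq2$, the
points of $U$ over which \eqref{eq:fiber} has codimension at most one are not
dense. By $(*)$, after a further splitting, $S$ lies in the zero set of an
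admissible function $c_0(\xi(z),\exp w)$ with $c_0\not\equiv0$ on $\Xi\times U$.
By (a), the set $\cB\cap\{c_0=0\}$ has discrete fibers over $V$. So $S$ has rank
at most $k$. Apply Proposition~\ref{prop:thin}(ii) with $\phi=t$. Then $S_1$
satisfies (R2) and $S_2$ satisfies (R1).

Now suppose that $\codim Y\geq2$ on $S$. Here we know only that $S$ has rank at
most $k+1$, and we use the second relation to make up for this. Fix $\rho>0$ with
$\log(1/\rho)$ moderate and sufficiently large. For $\bp\in S$, let $W_\bp$ be
the graph described above over the ball of radius $5\rho$ about $t(\bp)$. We
measure distances on it by $t$. Since $z$ is constant on $W_\bp$,
Proposition~\ref{prop:bezout} applies with a constant map in place of $\psi$.
Hence on every complex line in $W_\bp$, each $c_j$ is constant or $q$-valent,
with $q$ \emph{bounded}. Put $c=c_1c_2c_3c_4$.

\smallskip
\emph{Points for which $c$ has a zero on $W_\bp$ within distance $\rho$.} Let
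$\bp'$ be a nearest zero, and let $\tau$ be its distance from $\bp$. We claim
that
\begin{equation}\label{eq:taylor}
|c_j(\bp)|\asymp\max_{|\alpha|\leq q}\tau^{|\alpha|}|\partial_t^\alpha c_j(\bp')|.
\end{equation}
Rescale so that $\bp'=0$ and $\tau=1$, and normalize the right side to be one. By
\eqref{eq:cartwright} on lines through $0$, the resulting functions are uniformly
bounded on the ball of radius $3$. No limit of them vanishes identically. They
have no zeros in the unit ball about $\bp$, so Hurwitz's theorem gives
\eqref{eq:taylor}.

The points $\bp'$ form a set of rank at most $k$, because $\cB$ is smooth of
dimension $k+1$ at $\bp'$ and $c\not\equiv0$ near $\bp'$. Apply
Proposition~\ref{prop:thin}(ii) to this set, with $\phi=t$, with $Q+1$, and with
the admissible functions $J$ and $J^{2q}\partial_t^\alpha c_j$, $|\alpha|\leq q$.
The resulting degree bound does not depend on $\rho$. So we can choose $\rho$
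such that, by \eqref{eq:near}, the points $\bp$ with $\bp'\in S_2$ satisfy (R1).

Split the other points according to the indices $\alpha$ giving the maxima in
\eqref{eq:taylor}. By \eqref{eq:trop}, on each part there are bounded integers
$n_1,n_2$ such that the numbers $\log|\chi_i(h(z))|-n_i\log\tau$ lie in $\cN$
intervals of length one. Thus (R2) holds for $\chi_1^{n_2}\chi_2^{-n_1}$, or for
$\chi_1$ if $n_1=n_2=0$.

\smallskip
\emph{The remaining points.} By \eqref{eq:hayman}, each $\log|c_j|$ varies by
$O(1)$ within distance $\rho/2$ of $\bp$. Attach to $\bp$ the grid
\[
t(\bp)+\frac{\rho}{2(k+1)}(\omega_1,\dots,\omega_k),\qquad\omega_i^{\,n}=1,
\]
in $W_\bp$. The union of these grids has rank at most $k+1$. Apply
Proposition~\ref{prop:thin}(ii) to it, with $\phi=(z,t)$ and with $\log(R^3/\rho)$
in place of $Q$. The bound for $\beta$ does not depend on $n$, so we may take
$n>\beta$. The points whose grid meets $S_1$ satisfy (R2).

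For any other point, $|P(z,\cdot)|\leq(\rho R^{-3})^\beta$ on the whole grid. By
Fourier inversion, all coefficients of $P(z,\cdot)$ are at most $(CR^{-3})^\beta$.
One of these coefficients is a polynomial in $z$ of norm one and degree at most
$\beta$. Hence $z$ is within $O(R^{-3})$ of one of its roots. By separation there
are at most $\beta$ such points. This completes the case $H\neq0$.

\step{The end of the proof.}
Suppose that $H=0$. Then $S$ lies in the admissible set
\[
X=\cB\cap\{f(z)-\exp\iota\mu\in Z_{\xi(z)}\};
\]
note that $f(z)-\exp\iota\mu=a+\exp w$ on $\cB$. By (a) and (b), $X\to V$ has
discrete fibers, so $\dim X\leq k$. The points at which $X$ has dimension less
than $k$ satisfy (R1), by Proposition~\ref{prop:thin}(i). At most $\cN$
components of dimension $k$ meet $S$, so those on which $z$ is constant account
for at most $\cN$ points.

We may thus assume that $S$ meets a $k$-dimensional component on which $z$ is not
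constant. Near a general point this component is the graph of a function $z(\mu)$
on $V$. By discreteness, $z(\mu)$ is locally constant on the fibers of $\iota$.
Let $\cC$ be the Zariski closure of $\iota(V)$. Since $Z^\circ$ is open, we
obtain a nonconstant holomorphic function $z(\lambda)$ on a connected open subset
of $\cC_{\mathrm{reg}}$ such that
\[
\bigl(\xi(z(\lambda)),\,f(z(\lambda))-\exp\lambda\bigr)\in Z^\circ .
\]
Let $H_1$ be the smallest connected algebraic subgroup such that
$\cC\subset\lambda_0+\Lie H_1$ for some $\lambda_0$. We claim that $\cC$ is a
curve and is not a special line. If not, we shall show that for an open set of
$z$,
\begin{equation}\label{eq:atypical}
\dim\bigl(Z_{\xi(z)}\cap(f(z)-\exp\lambda_0+H_1)\bigr)\geq\dim H_1-1 .
\end{equation}

For a special line this is clear. Let $\dim\cC\geq2$, and let $O$ be a connected
smooth part of a level set of $z(\lambda)$. Let $H_2\neq0$ be the smallest
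connected algebraic subgroup such that $O$ lies in a translate of $\Lie H_2$.
Ax's theorem \cite{Ax72} states that
\[
\dim\overline O^{\,\mathrm{Zar}}+\dim\overline{\exp O}^{\,\mathrm{Zar}}
\geq\dim H_2+\dim O .
\]
The set $f(z)-\overline{\exp O}^{\,\mathrm{Zar}}$ lies in $Z_{\xi(z)}$ and in a
coset of $H_2$. It is not the whole coset, by the definition of $Z^\circ$. As
$\dim O=\dim\cC-1$, we conclude that $O$ is Zariski dense in $\cC$ and that
$\dim\overline{\exp O}^{\,\mathrm{Zar}}=\dim H_2-1$. So $H_2=H_1$, and
\eqref{eq:atypical} follows.

By (b), the pairs $(\xi,y)$ with $\dim(Z_\xi\cap(y+H_1))\geq\dim H_1-1$ form a
nondense constructible subset of $\Xi\times A$. Hence \eqref{eq:atypical}
contradicts (a), and the claim is proved.

The periods $\lambda=\iota\mu(z)$, $z\in S$, lie on $\cC$ and satisfy
$|\lambda|+|\lambda_\ab|^2=O(R)$. By Proposition~\ref{prop:bezout}, each comes
from at most $\cN$ points $z$. Lemma~\ref{lem:curve} now gives both bounds. If
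$\cC$ is a rational parabola, a local inverse of $z(\lambda)$ satisfies
\eqref{eq:germ}.
\end{proof}

We return to $\C^p$ and to the function $T$ of Section~2.

\begin{theorem}[GCD estimate for moving targets]\label{thm:key}
Let $g=\exp G$, $\xi$ and $\Xi$ be as in Proposition~\ref{prop:dense}. Let
$Z\subset\Xi\times B$ be Zariski closed, with general fiber of codimension at
least two in $B$. Let $E$ be a reduced divisor on $\C^p$ contained in
$(\xi,g)^{-1}(Z)$. Then $N(r,E)\lexc T^{1/2+\eps}$ for all $\eps>0$. If $B$ is a
torus, then $N(r,E)\lexc O(T^{1/2})$.
\end{theorem}

\begin{proof}
For each subgroup $H$ from Lemma~\ref{lem:cosets}, put
\[
Z^H=\{(\xi,y):y+H\subset Z_\xi\}/H\subset\Xi\times B/H .
\]
Its general fiber has codimension at least two. For each component of $E$ there
is an $H$ such that $(\xi,g\bmod H)$ sends a general point of the component into
$(Z^H)^\circ$. Treating each $H$ separately, we may assume that a general point
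of each component is sent into $Z^\circ$.

\step{Averaging over lines.}
Almost every line $L$ through $0$ meets $E\setminus\{0\}$ transversally and only
at such general points. The unintegrated counting function is
\[
n(r,E)=\int_{\mathbb P^{p-1}}\#\bigl(E\cap L\cap\{0<|z|\leq r\}\bigr)\,dL+O(1).
\]
By Proposition~\ref{prop:dense}, conditions (a) and (b) of
Proposition~\ref{prop:local} hold on almost every $L$. Fix $\eps$ and the
corresponding $m$. Then take a small $\eps'>0$ and put $\delta=T^{-\eps'}$. By
\eqref{eq:max} and Lemma~\ref{lem:borel}, outside an exceptional set of radii,
condition (c) holds on $|z|\leq r+2\delta r$ with $R=T^{1+O(\eps')}$.

For $|a|=1$, consider the polynomials of degree at most $m$ in $\zeta$ and the
derivatives of order at most $m$ of $(\xi,G)(\zeta a)$. They are restrictions of
elements of one finite-dimensional space of small entire functions. Choose in
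this space a maximal family $(\phi_i)$ independent over $k_0$. For almost every
$a$, its restriction spans the restriction of the whole space. Outside an
exceptional set of radii, $\log|\phi_i|\leq T^{\eps'}$ on $|z|\leq r+2\delta r$.
By Lemma~\ref{lem:minor} and the Poisson--Jensen formula, each of our polynomials
vanishes identically or has at most
\[
\nu(a)=O\Bigl(\delta^{-1}\bigl(T^{\eps'}+\log^+|P(a)|^{-1}\bigr)\Bigr)
\]
zeros in $|\zeta|\leq r+\delta r$.

Cover $|\zeta|\leq r$ by $O(\delta^{-2})$ discs of radius $\delta r/2$ centered
in it, and apply Proposition~\ref{prop:local} to their doubles. All powers of
$\log^+|P(a)|^{-1}$ are integrable on the sphere. Therefore
\[
N(r,E)\leq n(r,E)\log r+O(1)\lexc T^{1/2+\eps+C\eps'},
\]
with $C$ independent of $\eps'$. This proves the first assertion.

\step{The case of a torus.}
Let $B=\Gm^n$. If the lines carrying a germ as in \eqref{eq:germ} form a null
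set, the same argument gives $N(r,E)\lexc T^{1/3+\eps}$. Assume that they do not.

We first show that $n=2$. Choose such a line $L$ on which (b) holds, and on which
Proposition~\ref{prop:dense} holds for $j_k(\xi,G)$ for all $k$. Put
$y=g-\exp\lambda$, and work in the field of meromorphic germs on $L$. Let $\K$ be
the relative algebraic closure of the differential field generated over $\C$ by
$\xi$ and $G$. Then $\chi(g)\notin\K$ for every nontrivial character $\chi$.

For a differential field $\K'\supset\K$ of germs, let $H(\K')$ be the subtorus
defined by the characters $\chi$ for which $\chi(y)$ is algebraic over $\K'$. The
relative form of Ax's theorem \cite{Ax71,Ros} is as follows. If
$u_i'/u_i+v_i'\in\K'$ for $1\leq i\leq d$, and no nontrivial power product of the
$u_i$ is algebraic over $\K'$, then $\trdeg_{\K'}\K'(u,v)\geq d$. Since
$y_i'/y_i+\lambda_i'=G_i'$, it gives
\begin{equation}\label{eq:relax}
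\trdeg_{\K'}\K'(\lambda,y)\geq\dim H(\K').
\end{equation}
If $\trdeg_{\K'}\K'(y)=\dim H(\K')$, then $y+H(\K')\subset Z_\xi$, so $H(\K')=0$
by \eqref{eq:germ}. As $\lambda$ lies on a curve, we deduce that
\begin{equation}\label{eq:alt}
H(\K')\neq0\ \Longrightarrow\ \lambda\text{ is transcendental over }\K'
\text{ and }\trdeg_{\K'}\K'(y)=\dim H(\K')-1 .
\end{equation}

Suppose that $H(\K)\neq0$. Since $\trdeg_\K\K(y)\leq n-2$, we have $H(\K)\neq B$.
So $\chi(y)\in\K$ for a nontrivial $\chi$. The germ $v=d\chi(\lambda)$ satisfies
$v'\in\K$, and it is not constant because $\chi(g)\notin\K$. Thus $\lambda$ is
algebraic over the differential field $\K(v)$, and so is $y$, by \eqref{eq:alt}.
Now \eqref{eq:relax} gives $\dim H(\K)=1$. Then $y$ is algebraic over $\K$ by
\eqref{eq:alt}, a contradiction. Hence $H(\K)=0$. If $n>2$, some nontrivial
$d\chi$ is constant on the rational plane of the parabola, and again
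$\chi(g)\in\K$. So $n=2$.

Outside the zero set $\Sigma$ of a nonzero small entire function, $Z_{\xi(z)}$
now consists of finitely many holomorphic branches $y(z)$. Their coordinates
satisfy equations $P_i(z,y_i)=0$, where $P_i\neq0$ is a polynomial in $y_i$ with
small entire coefficients. By Proposition~\ref{prop:dense},
$P_1(z,e^{G_1})\not\equiv0$. Hence, in any coordinates on the torus,
\begin{equation}\label{eq:first}
N(r,E)\leq O\bigl(T(r,e^{G_1})\bigr)+\text{a negligible term}.
\end{equation}

There are countably many rational parabolas, and countably many branches $W$ of
$\log y$ on the balls of a countable cover of $\C^p\setminus\Sigma$. By our
assumption and Fubini's theorem, $G-W$ takes its values in a rational parabola
$\cC$ on a whole ball, for one such choice. Choose coordinates on the torus so
that $\cC$ is the graph of a quadratic polynomial $q$. Then
\begin{equation}\label{eq:parabola}
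G_2-W_2=q(G_1-W_1)
\end{equation}
for all analytic continuations of $W$ in $\C^p\setminus\Sigma$.

The map $G-W$ is not constant, and $\cC$ has finite intersection with each of its
nontrivial translates. So two continuations with the same exponential coincide,
and $W$ has finitely many branches. Near a smooth point of $\Sigma$, pass to a
finite ramified cover on which $W$ is single-valued. There $e^{W_i}$ is
meromorphic and has a single-valued logarithm off $\Sigma$, so it has no zero or
pole. The symmetric functions of the branches of $W_i$ therefore extend to entire
functions.

It follows that the maximum of $(\Re W_i)^+$ over the branches is
plurisubharmonic. Its spherical mean is negligible, by the equation $P_i=0$. So
is its maximum on balls, by Lemma~\ref{lem:borel}. Put $r'=r+rT^{-\eps}$. Outside
an exceptional set of radii, $\Re W_i\leq T^\eps$ on $|z|\leq r'$. The
plurisubharmonic function
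\[
\max_{\text{branches}}\log\Bigl|\frac{W_i}{2T^\eps-W_i}\Bigr|
\]
is then at most $0$ on $|z|\leq r'$ and at most $-1$ on $|z|\leq1$. By the three
spheres theorem it is at most $-\log(r'/r)/\log r'$ on $|z|\leq r$. Thus
$|W_i|=O(T^{2\eps}\log r)$ there, and $M(r,W)$ is negligible.

By \eqref{eq:parabola}, $|G_1|\ll|G_2|^{1/2}+|W|+1$. Kolmogorov's inequality for
conjugate functions on each line, followed by the Cauchy--Schwarz inequality,
gives
\[
\int_{S_p(r)}|G_2|^{1/2}\sigma_p
\ll\Bigl(1+\int_{S_p(r)}|\Re G_2|\,\sigma_p\Bigr)^{1/2}\lexc O(T^{1/2}).
\]
Hence $T(r,e^{G_1})\lexc O(T^{1/2})$, and \eqref{eq:first} completes the proof.
\end{proof}

\section{Proof of the Main Theorem}

Write $f=g+f_0$ as in Lemma~\ref{lem:split}. It remains to check that tangency to
$D$ is a condition of codimension two along $B$. Compare
\cite[Lemma~6.1]{NWY2008} and \cite[Proposition~4.2]{Wang}.

\begin{lemma}\label{lem:tangent}
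Let $D$ be a reduced divisor on $A$, with local equations $s$, and put
\[
\mathcal Z=\{(z,b)\in\C^p\times B:\ s(f(z)+b)=0,\ d_z\,s(f(z)+b)=0\}.
\]
For almost every $z$, the fiber $\mathcal Z_z$ has codimension at least two in
$B$.
\end{lemma}

\begin{proof}
Otherwise $\mathcal Z$ contains a component $\mathcal Z_0$ of the hypersurface
$s(f(z)+b)=0$ whose projection to $\C^p$ has generic rank $p$. The intersection
of $D$ with a general coset of $B$ is reduced, and $f\bmod B$ is Zariski dense.
Hence $d_b\,s(f(z)+b)\neq0$ at a general point of $\mathcal Z_0$. Near such a
point the vector fields $\partial/\partial z_j$ are tangent to $\mathcal Z_0$. So
$\mathcal Z_0$ contains an open subset of $\C^p\times\{b\}$ for some $b$, and
$f(\C^p)\subset D-b$. This contradicts Zariski density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi:A\to A'=A/\St^0(D)$ be the quotient map, and write $D=\pi^*D'$. By
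\cite[\S3]{NWY2008}, $A'$ has an equivariant compactification on which
$\overline{D'}$ is big and contains no orbit. Choose an equivariant
compactification $\overline A$ to which $\pi$ extends. Then $\pi^*\overline{D'}$
contains no orbit, hence no boundary component, and so equals $\overline D$.
Replacing $A,D,f$ by $A',D',\pi\circ f$, we may assume that
$T_f(r,\overline D)\asymp T$.

Let $E$ be the reduced divisor formed by the multiple components of $f^*D$. By
the First Main Theorem and Lemma~\ref{lem:finite},
\[
T_f(r,\overline D)\lexc N_f^{[1]}(r,D)+k\,N(r,E)+O(\log T).
\]
Put $\xi=(\theta,dF)$, which is small. Consider the pairs $(\xi,b)\in\Xi\times B$
such that $[\theta]\in A$, the point $[\theta]+b$ lies on $D$, and $ds$ at this
point annihilates all the vectors $\partial_jF\in\Lie A$. They form a
constructible set, whose fiber over $\xi(z)$ is a translate of $\mathcal Z_z$.
Let $Z$ be its Zariski closure. By Lemma~\ref{lem:tangent}, the general fiber of
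$Z$ has codimension at least two. Since $E\subset(\xi,g)^{-1}(Z)$,
Theorem~\ref{thm:key} gives \eqref{eq:main}. If $A$ is a torus, so are $A'$ and
$B$, and we obtain \eqref{eq:torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
Take $\xi=\theta$. The subvariety $Z$ meets a general coset of $B$ in codimension
at least two, and $f_0\bmod B=f\bmod B$ is Zariski dense. So
Theorem~\ref{thm:key} applies to the closure of
$\{(\theta,b)\in\Xi\times B:[\theta]+b\in Z\}$, and gives the stated bounds for
$N^{[1]}(r,f^*Z)$. Choose a reduced divisor $D\supset Z$ and a compactification
as in the preceding proof. By Lemma~\ref{lem:finite},
\[
N(r,f^*Z)\leq kN^{[1]}(r,f^*Z)+N_f(r,D)-N_f^{[k]}(r,D)
\lexc kN^{[1]}(r,f^*Z)+O(\log T).\qedhere
\]
\end{proof}

\end{document}
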